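# Nonsingular complexitons in Wronskian form to the KP equation: localized waves of every even order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Wronskian condition equations of the KP-II equation under a constraint with variable coefficients and an arbitrary constant matrix. The entries are Pearcey integrals. For a matrix with complex conjugate eigenvalues we obtain a family of real solutions, covering both diagonal and Jordan block forms, and we give a necessary and sufficient condition for their nonsingularity. The nonsingular solutions exist in every even order. They are real analytic on $\mathbb R^3$, tend to zero in all spatial directions, and keep their amplitude for all time while moving along a semicubical parabola. In particular they lie outside the totally nonnegative class of line solitons.

## 1 Introduction

The KP-II equation
$$(u_t+6uu_x+u_{xxx})_x+3u_{yy}=0 \tag{1.1}$$
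is solved by $u=2(\ln f)_{xx}$ whenever $f=W(\phi_1,\dots,\phi_N)$ is the Wronskian in $x$ of a vector $\phi$ satisfying [2,3]
$$\phi_y=\phi_{xx},\qquad \phi_t=-4\phi_{xxx}. \tag{1.2}$$
The further condition $-\phi_{xx}=A\phi$ leads to the KdV equation. Following Ma and You [5], Zhang [1] solved these KdV *condition equations* explicitly for every constant matrix $A$, and related the Jordan block solutions to the diagonal ones. Conjugate pairs of eigenvalues give the complexitons [4], which are real but singular. For the KP equation it was shown in [1] that adding matrix terms to (1.2) yields no new solution.

Later work on (1.1) has concentrated on nonsingularity. For entries that are combinations of finitely many real exponentials, Kodama and Williams [7] proved that $u$ is regular for all $t$ exactly when the coefficient matrix is totally nonnegative. These solutions are the line solitons [6], which do not decay along certain rays. The singular ones are studied further in [8]. Localized waves are harder to find, since (1.1) has no localized solitary wave of constant velocity in the energy space [9]. Quastel and Rodriguez [10] recently represented solutions for $t>0$ by path integrals, for data that are compactly supported, square integrable, or exponentially decaying in one direction.

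In this paper we replace the operator $-\partial_x^2$ in the condition equations by
$$M=4\partial_x^3-12t\,\partial_x^2+2y\,\partial_x+x. \tag{1.3}$$
The explicit general solution and its diagonal and Jordan block cases carry over. The new feature is that complexitons can now be nonsingular. Our main result, Proposition 3.3, says that the complexitons defined below are nonsingular exactly when certain eigenvalues lie in the upper half-plane. In that case they are localized and have permanent amplitude. They decay algebraically and are not square integrable. To our knowledge, no explicit real solution of (1.1) that is smooth on $\mathbb R^3$, localized and of permanent amplitude has been given before.

The determinants themselves are of a known type. Operators such as $M$ generate the additional symmetries of the KP hierarchy [11]. Wronskians of their eigenfunctions occur in the generalized Kontsevich model [12] and in Darboux transformations of generalized Airy operators [13], and the integrals are those of the Pearcey process [14]. Airy functions give the decay mode solutions of [15,16], whose amplitude changes with time. For a second order Airy-type operator, positivity of related determinants was obtained in [17] from positive definite kernels. The motion along a curve is analogous to that of the linear Airy packet [18]. What we add is the nonsingularity criterion and the localization, in all orders.

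Sec. 2 collects facts on exponential polynomials. Sec. 3 solves the condition equations and states the main result. Sec. 4 gives asymptotic formulae, Sec. 5 proves the criterion, and Sec. 6 proves the localization.

## 2 Spaces of exponential polynomials

Write $\bar g(k)=\overline{g(\bar k)}$ and $\Delta(s)=\prod_{i<j}(s_j-s_i)$. The letters $C$ and $\varepsilon$ denote positive constants that may change from line to line.

Fix complex numbers $c_1,\dots,c_n$, not necessarily distinct. Let $g_j(k)$ be the divided difference of $c\mapsto e^{-ck}$ at $c_1,\dots,c_j$, and put $g_0=0$. Then $g_1,\dots,g_j$ is a basis of
$$G_j=\ker\prod_{i\le j}(\partial_k+c_i).$$

**Proposition 2.1.**

*(a) We have $-g_j'=c_jg_j+g_{j-1}$ and $\prod_{i<j}(-\partial_k-c_i)\,g_j=e^{-c_jk}$.*

*(b) The translation $g(k)\mapsto g(k+z)$ preserves $G_j$ and acts on it with determinant $e^{-z(c_1+\dots+c_j)}$.*

*(c) For any basis $e_1,\dots,e_n$ of $G_n$ we have $\det[e_i(s_j)]=\Delta(s)E(s)$, where $E$ is entire, $E(0)\ne0$ and $|E(s)|\le Ce^{C\sum|s_j|}$.*

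*Proof:* Part (a) is the Leibniz rule for divided differences. It shows that $\partial_k$ is triangular with diagonal entries $-c_i$, which gives (b).

In (c), $E$ is the determinant of the divided differences $e_i[s_1,\dots,s_j]$. These are bounded by derivatives of $e_i$ on the convex hull of the $s_j$. The value $E(0)$ is a nonzero multiple of the Wronskian of a fundamental system. $\square$

## 3 Solutions in Wronskian form to the KP equation

### 3.1 Condition equations

The operator $M$ commutes with $\partial_y-\partial_x^2$ and with $\partial_t+4\partial_x^3$. We therefore supplement (1.2) by
$$M\phi=A\phi, \tag{3.1}$$
where $A$ is a constant $N\times N$ matrix. Put
$$S(k)=k^4-4tk^3+yk^2+xk,$$
and let $\mathcal C$ be a contour from $\infty e^{-3\pi i/4}$ to $\infty e^{-\pi i/4}$. For an exponential polynomial $g$, the function $I[g]=\int_{\mathcal C}e^{S(k)}g(k)\,dk$ is entire in $(x,y,t)$ and solves (1.2). Since $Me^S=S'(k)e^S$, integration by parts gives
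$$MI[g]=I[-g']. \tag{3.2}$$

**Proposition 3.1.** *The general solution of (1.2) and (3.1) is*
$$\phi=\sum_{r=0}^2\int_{i^r\mathcal C}e^{S(k)}e^{-kA}v_r\,dk,\qquad v_r\in\mathbb C^N .$$

*Proof:* These vectors are solutions, by the computation leading to (3.2). For any solution, $(\phi,\phi_x,\phi_{xx})$ satisfies a linear ordinary differential system in each of $x,y,t$. Hence the solution space has dimension at most $3N$, and it suffices to show that $\phi=0$ implies $v_0=v_1=v_2=0$.

We may take $A$ lower triangular. Suppose that $j$ is the first index for which some $v_{r,j}\ne0$. At $x=A_{jj}$, $y=t=0$ we have
$$\partial_x^l\phi_j=\big(e^{-\pi i(l+1)/4}-e^{-3\pi i(l+1)/4}\big)\int_0^\infty s^le^{-s^4}ds\;\sum_{r=0}^2 i^{r(l+1)}v_{r,j}.$$
For $l=0,1,2$ the factor before the sum is nonzero, and the matrix $(i^{r(l+1)})$ is an invertible Vandermonde matrix. So $\phi_j\not\equiv0$. $\square$

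### 3.2 Solutions related to $\Gamma$

Let $N=2n$ and $A=\mathrm{Diag}(\Gamma,\bar\Gamma)$, where $\Gamma$ has eigenvalues $c_1,\dots,c_n$. By a *complexiton* we mean the solution generated by
$$\phi=\begin{pmatrix}\psi\\ \bar\psi\end{pmatrix},\qquad \psi=\int_{\mathcal C}e^{S(k)}e^{-k\Gamma}v\,dk .$$
Write $h(x,y,t)=I[1]$ for the Pearcey integral.

*Case 1.* If $\Gamma=\mathrm{Diag}(c_1,\dots,c_n)$, the entries of $\psi$ are $v_j\,h(x-c_j,y,t)$.

*Case 2.* If $\Gamma$ is a lower Jordan block with eigenvalue $c$, then
$$\psi=\mathcal A\,\Big(\tfrac1{j!}\,\partial_c^{\,j}h(x-c,y,t)\Big)_{j=0}^{n-1},$$
where $\mathcal A$ is the lower triangular Toeplitz matrix with first column $v$.

For general $\Gamma$, the entries of $e^{-k\Gamma}v$ lie in $G_n$ by the Cayley–Hamilton theorem. If they are linearly dependent, the Wronskian vanishes identically. Otherwise they form a basis of $G_n$, and the Wronskian is a nonzero constant multiple of the real function
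$$f_n=W(\operatorname{Im}\psi_1,\operatorname{Re}\psi_1,\dots,\operatorname{Im}\psi_n,\operatorname{Re}\psi_n),\qquad \psi_j=I[g_j]. \tag{3.3}$$
Thus $u=2(\ln f_n)_{xx}$ depends only on the eigenvalues, and not on their order. The $g_j$ are entire in $c_1,\dots,c_n$, so Case 2 is a limit of Case 1. We put $f_0=1$ and $U(x,y)=u(x,y,0)$.

**Proposition 3.2.** *We have*
$$f_n(x,y,t)=e^{2n(xt+yt^2-3t^4)-2t\sum\operatorname{Re}c_j}\,f_n(x+2yt-8t^3,\;y-6t^2,\;0).$$
*Moreover, replacing every $c_j$ by $-\bar c_j$ changes $U(x,y)$ into $U(-x,y)$.*

*Proof:* The first statement follows from Proposition 2.1(b) and
$$S(s+t)=s^4+(y-6t^2)s^2+(x+2yt-8t^3)s+xt+yt^2-3t^4 .$$
For the second, the substitution $k\mapsto-\bar k$ gives $h(-\bar x,y,0)=\overline{h(x,y,0)}$ for real $y$. $\square$

We can now state the main result.

**Proposition 3.3.** *Let $n\ge1$, and suppose that $\Gamma$ and $\bar\Gamma$ have no common eigenvalue, that is,*
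$$c_i\ne\bar c_j\qquad(1\le i,j\le n). \tag{3.4}$$

*(a) If $\operatorname{Im}c_j<0$ for some $j$, then at every time $u$ has a pole in the real $(x,y)$-plane.*

*(b) If $\operatorname{Im}c_j>0$ for all $j$, then $f_n>0$ on $\mathbb R^3$, and $u$ is a bounded real analytic solution of (1.1). It satisfies*
$$u(x,y,t)=U(x+2yt-8t^3,\;y-6t^2),\qquad \lim_{x^2+y^2\to\infty}U(x,y)=0 .$$

*(c) In case (b), as $(x,y)\to\infty$ with $y\ge0$,*
$$U(x,y)\sim\frac{n}{2(q^2+9p^2)},$$
*where $p-iq$, $q>0$, is a root of $4z^3+2yz+x=0$. In particular $U(0,y)\sim n/y$ as $y\to+\infty$, so $U\not\equiv0$ and different $n$ give different solutions.*

The proof occupies Secs. 4–6. By Proposition 3.2 we may set $t=0$, and we do so in those sections.

*Remark 3.1.* In case (b), $\max_{x,y}|u|$ does not depend on $t$. The profile is only sheared and translated, and its origin moves along $(x,y)=(-4t^3,6t^2)$. Substitution in (1.1) shows that $U$ is a global decaying solution of
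$$3U_{yy}+2yU_{xx}+(3U^2+U_{xx})_{xx}=0 .$$

*Remark 3.2.* By (c), $U$ has the size of $(|x|^{2/3}+y)^{-1}$ far out in $y\ge0$. Hence $U\notin L^2(\mathbb R^2)$, and $U$ belongs to none of the three classes of data quoted from [10]. Since $U$ is nonzero and tends to zero at infinity, it is not a line soliton.

## 4 Behaviour of the Wronskian at infinity

We work with sequences $(x_m,y_m)\to\infty$ in $\mathbb R^2$, and often omit the index $m$.

Call a sequence a *saddle sequence* if there are real $\kappa_m$, positive $\rho_m$ and $\Lambda_m\to\infty$ with the following four properties.

- The width $\sigma=\rho\Lambda^{-1/2}$ satisfies $\sigma\to0$ and $\ln\sigma=o(\Lambda)$. The polynomials $\Phi_m(\omega)=\Lambda^{-1}\big(S(\kappa+\rho\omega)-S(\kappa)\big)$ converge to a polynomial $\Phi$.
- In the variable $\omega$, the contour $\mathcal C$ can be deformed into a fixed compact arc $L_0$ and two tails. On $L_0$, the function $\operatorname{Re}\Phi$ attains its maximum only at one smooth interior point $\omega_0$. This maximum is nondegenerate, and $\Phi'(\omega_0)=0$.
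- On the tails, $\operatorname{Re}\Phi_m(\omega)\le\operatorname{Re}\Phi(\omega_0)-1-|\omega|$. Their length inside $|\omega|\le r$ is $O(r)$, uniformly in $m$.
- Either $\operatorname{Im}\omega_0<0$ (*type I*), or $L_0$ is a real segment near $\omega_0$ (*type II*).

For $y<0$ we also use the notation
$$\kappa=\sqrt{-y/6},\qquad b=x-8\kappa^3,\qquad \delta=\sqrt{|b|/(12\kappa)},\qquad \Lambda=\kappa\delta^3 . \tag{4.1}$$
Call a sequence *caustic* if $y_m\to-\infty$ and $\Lambda=O(\ln\kappa)$ in this notation.

**Proposition 4.1.** *Let $(x_m,y_m)\to\infty$.*

*(a) If $y_m$ is bounded below, some subsequence is a saddle sequence of type I.*

*(b) If $x_m=0$ and $y_m\to-\infty$, the sequence is of type II, with saddle point $k=0$.*

*(c) If $x_m\ge0$, some subsequence is a saddle sequence or is caustic.*

*Proof:* Put $R=\max(|x|^{1/3},|y|^{1/2})$. Passing to a subsequence, assume that $(x/R^3,y/R^2)\to(\alpha,\beta)\neq(0,0)$.

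First try the centre $0$, with $\rho=R$ and large parameter $R^4$. Then $\Phi=\omega^4+\beta\omega^2+\alpha\omega$. Use the curve
$$\omega=p-iq(p),\qquad q(p)=\max(3p^2+\beta/2,\,0)^{1/2},\qquad p\in\mathbb R .$$
Its ends have directions $e^{-2\pi i/3}$ and $e^{-\pi i/3}$, so it is equivalent to $\mathcal C$. Far out on it we have $\operatorname{Re}\Phi_m\le-|\omega|^4/4$.

On this curve $\Phi'$ is real, and
$$\frac{d}{dp}\operatorname{Re}\Phi=\Phi'=\begin{cases}\alpha-32p^3-4\beta p,& q>0,\\ \alpha+4p^3+2\beta p,& q=0.\end{cases}$$
This function decreases strictly from $+\infty$ to $-\infty$, and its derivative is negative wherever $3p^2+\beta/2\ne0$. So $\operatorname{Re}\Phi$ has a unique maximum on the curve, at a critical point of $\Phi$. We obtain a saddle sequence unless $3p^2+\beta/2=0$ at that point.

In the exceptional case $\alpha=8p^3$ and $\beta=-6p^2$, so that $\beta<0$ and $\alpha\ne0$. If $\beta\ge0$, the maximum has $q>0$. If $\alpha=0>\beta$, it is at $\omega_0=0$. This proves (a) and (b).

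It remains to treat the exceptional case with $x\ge0$. In the notation (4.1) we have $\kappa\to\infty$, $\delta=o(\kappa)$ and
$$S(\kappa+s)-S(\kappa)=bs+P(s),\qquad P(s)=4\kappa s^3+s^4 .$$
Let $L$ be the contour in the $s$-plane that comes from infinity along the ray $-3\kappa+re^{-3\pi i/4}$, follows $[-3\kappa,0]$, and leaves along the ray $re^{-\pi i/4}$. On these three pieces, with $s=-r$ on the second, $\operatorname{Re}P$ equals
$$-27\kappa^4-4\sqrt2\,\kappa r^3-r^4,\qquad -r^3(4\kappa-r),\qquad -2\sqrt2\,\kappa r^3-r^4 .$$
Hence $\operatorname{Re}P\le-\kappa|s|^3/4$ on $L$. Since $|b|=12\kappa\delta^2$, it follows that
$$\operatorname{Re}\big(bs+P(s)\big)\le C\Lambda-\kappa|s|^3/8\qquad(s\in L). \tag{4.2}$$

Suppose that $\Lambda\to\infty$, and take $\rho=\delta$. Then $\sigma=(\kappa\delta)^{-1/2}$ satisfies $\kappa^{-1}\le\sigma\le\kappa^{-1/3}$. Along a subsequence $\Phi_m\to\Phi=4(\omega^3\pm3\omega)$, with the sign of $b$. By (4.2), the parts of $L$ with $|\omega|\ge T$ serve as tails when $T$ is large. They end at $-T$ and $Te^{-\pi i/4}$.

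For $L_0$ we use the classical Airy contours [19]:

- For the sign $+$, take the steepest descent path through $\omega_0=-i$. It runs from $\infty e^{\pi i}$ to $\infty e^{-\pi i/3}$.
- For the sign $-$, take $(-\infty,1]$, which contains $\omega_0=-1$, followed by the steepest descent path from $1$ to $\infty e^{-\pi i/3}$.

Cut these paths at $|\omega|=T$ and join them to the tails by circular arcs inside the valleys of $\operatorname{Re}\Phi$. All requirements now hold, except possibly $\ln\sigma=o(\Lambda)$.

Finally, along a subsequence either $\Lambda/\ln\kappa\to\infty$ or $\Lambda=O(\ln\kappa)$. The first alternative gives a saddle sequence and the second a caustic one. $\square$

For a saddle sequence, let $\omega_m\to\omega_0$ be the nearby critical point of $\Phi_m$. Put
$$z=\kappa+\rho\omega_m,\qquad \lambda=(-S''(z))^{-1/2},$$
so that $|\lambda|$ is comparable to $\sigma$. In type II both numbers are real.

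Move $L_0$ slightly so that it passes through $\omega_m$, keeping it real near $\omega_0$ in type II. With $k=z+\lambda s$, the definition gives
$$\operatorname{Re}\big(S(k)-S(z)\big)\le-\varepsilon\min\big(|s|^2,\Lambda^{1/2}|s|\big) \tag{4.3}$$
on the whole contour. This bound dominates any factor $Ce^{C|s|}$. Against such factors, $e^{S(k)-S(z)}$ may therefore be replaced in the limit by $e^{-s^2/2}$ on the real line, for a suitable sign of $\lambda$. The part of the contour outside a fixed neighbourhood of $\omega_0$ contributes $O(e^{-\varepsilon\Lambda})$.

**Proposition 4.2.** *Consider a saddle sequence, and assume (3.4) if it is of type II. Uniformly for complex $|\xi|\le1/\sigma$,*
$$f_n(x_m+\xi,y_m)=K_m\,e^{2n\xi\operatorname{Re}z}\big(e^{n\xi^2\operatorname{Re}\lambda^2}+o(1)\big), \tag{4.4}$$
*where $K_m$ is real and nonzero. In type I we have $K_m>0$, for arbitrary $c_1,\dots,c_n$. Consequently*
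$$U(x_m,y_m)=-4n\operatorname{Re}\frac1{S''(z)}+o(\sigma^2)\longrightarrow0 . \tag{4.5}$$

*Proof:* We have $W(\psi_1,\dots,\psi_n,\bar\psi_1,\dots,\bar\psi_n)=2^ni^{n^2}f_n$. By multilinearity,
$$2^ni^{n^2}f_n(x+\xi,y)=\int_{\mathcal C^n\times\bar{\mathcal C}^n}\Delta(k)\Delta(l)\prod_{i,j}(l_j-k_i)\prod_jg_j(k_j)\,\bar g_j(l_j)\,e^{S(k_j)+S(l_j)+\xi(k_j+l_j)}\,dk\,dl . \tag{4.6}$$
By Proposition 2.1(b), we may replace $g_j(k_j)\bar g_j(l_j)$ by $g_j(k_j-z)\bar g_j(l_j-\bar z)$ at the cost of a positive factor. Put $k_j=z+\lambda s_j$ and $l_j=\bar z+\bar\lambda s_j'$. We shall use
$$\int_{\mathbb R^d}\Delta(s)^2e^{-\sum s_j^2/2+\eta\sum s_j}\,ds=Z_d\,e^{d\eta^2/2},\qquad Z_d>0 . \tag{4.7}$$

*Type I.* Antisymmetrize separately in $k$ and in $l$. By Proposition 2.1(c), the product of the $g_j$ becomes $\Delta(k)E(\lambda s)/n!$, and the product of the $\bar g_j$ becomes the conjugate expression in $l$.

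The number $q=-\operatorname{Im}z>0$ is comparable to $\rho$, so $\lambda/q\to0$. Thus $(2iq)^{-n^2}\prod(l_j-k_i)$ tends to $1$ and is bounded by a polynomial in $|s|,|s'|$. By (4.3) and (4.7) with $d=n$, the integral (4.6) equals a positive number times
$$(2iq)^{n^2}e^{2n\xi\operatorname{Re}z}\big(e^{n\xi^2(\lambda^2+\bar\lambda^2)/2}+o(1)\big).$$
This is (4.4) with $K_m>0$.

*Type II.* The contours $\mathcal C$ and $\bar{\mathcal C}$ share a real segment around $z$. Remove the factor $e^{2nS(z)+2n\xi z}$, and restrict all $2n$ variables to this segment. The error is $O(e^{-\varepsilon\Lambda})$, which is smaller than every power of $\sigma$.

Now antisymmetrize in all $2n$ variables. By (3.4), the functions $g_j,\bar g_j$ form a basis of the kernel of $\prod_i(\partial_k+c_i)(\partial_k+\bar c_i)$. Proposition 2.1(c) applies to this space. By (4.7) with $d=2n$, the integral is a nonzero constant times $\lambda^{4n^2}\big(e^{n\lambda^2\xi^2}+o(1)\big)$. This gives (4.4).

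In both types, (4.5) follows from (4.4) by Cauchy's estimates on $|\xi|\le1/\sigma$. $\square$

Propositions 4.1(a) and 4.2 have the following consequence, for arbitrary $c_1,\dots,c_n$:
$$\text{for each } y_0,\quad f_n>0\ \text{ outside a compact subset of }\{y\ge y_0\}. \tag{4.8}$$

If $y\ge0$, then $z=p-iq$ with $y=2q^2-6p^2$, and $S''(z)=-8q(q+3ip)$. Since $q^2\ge3p^2$, the main term in (4.5) is comparable to $\sigma^2$. It equals $n/(2(q^2+9p^2))$, which proves Proposition 3.3(c).

## 5 The criterion for nonsingularity

The key fact is that the ratio of two consecutive Wronskians is a supersolution of a backward heat equation. Positivity therefore propagates from $y=+\infty$ to the whole plane.

**Proposition 5.1.** *Let $c_1,\dots,c_{n-1}$ be arbitrary. If $f_{n-1}>0$ on $\mathbb R^2$ and $\operatorname{Im}c_n\ge0$, then $f_n>0$ on $\mathbb R^2$.*

*Proof:* Let $V$ be the real span of the entries of $f_{n-1}$. By (3.2) and Proposition 2.1(a), $V$ is invariant under $M=4\partial_x^3+2y\partial_x+x$, and $(M-c_n)\psi_n\in V+iV$.

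Let $\mathcal D=\partial_x^{2n-2}+w\,\partial_x^{2n-3}+\cdots$ be the monic operator with kernel $V$. Its coefficients are real and smooth, because $f_{n-1}>0$. We have $w=-(\ln f_{n-1})_x$, and we put $v=-2w_x$. (For $n=1$, $\mathcal D=1$ and $v=0$.) Then
$$(\partial_y-\partial_x^2-v)\,\mathcal D=\mathcal D\,(\partial_y-\partial_x^2),\qquad \big(4\partial_x^3+(2y+6v)\partial_x+\mu\big)\mathcal D=\mathcal DM, \tag{5.1}$$
with a real function $\mu$.

For the first identity, the difference of the two sides is an operator in $x$ of order less than $2n-2$. It annihilates $V$, so it is zero. For the second, $\mathcal DM$ annihilates $V$ and is therefore divisible on the right by $\mathcal D$. Comparing the three highest coefficients gives the stated quotient.

By (5.1), the function $\chi=\mathcal D\psi_n$ satisfies
$$\chi_y=\chi_{xx}+v\chi,\qquad 4\chi_{xxx}+(2y+6v)\chi_x+\mu\chi=c_n\chi .$$
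The usual reduction of a Wronskian gives
$$F:=f_n/f_{n-1}=W(\operatorname{Im}\chi,\operatorname{Re}\chi)=-\operatorname{Im}(\chi_x\bar\chi).$$
The two equations for $\chi$ yield, respectively,
$$F_y+F_{xx}=-2\operatorname{Im}(\chi_{xxx}\bar\chi)+2vF,\qquad 4\operatorname{Im}(\chi_{xxx}\bar\chi)=(\operatorname{Im}c_n)|\chi|^2+(2y+6v)F .$$
Combining them, we obtain
$$F_y+F_{xx}+(y+v)F=-\tfrac12(\operatorname{Im}c_n)\,|\chi|^2\le0 . \tag{5.2}$$

Fix $y_0$. By (4.8), for every large $R$ the function $F$ is positive on the top and the two vertical sides of the rectangle $[-R,R]\times[y_0,R]$. Take $K>\max|y+v|$ on the rectangle. Choose $\varepsilon>0$ so that $D=F-\varepsilon e^{Ky}$ is still positive on those three sides. By (5.2),
$$D_y+D_{xx}+(y+v)D<0 .$$
If $D$ had a zero in the rectangle, take one with the largest $y$. At that point $D=0$, $D_y\ge0$ and $D_{xx}\ge0$, which is a contradiction. Hence $F>0$ in the rectangle. As $y_0$ and $R$ are arbitrary, $F>0$ everywhere. $\square$

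By induction on $n$, we get $f_n>0$ whenever all $\operatorname{Im}c_j\ge0$. The same proposition also gives the converse under (3.4).

**Proposition 5.2.** *If (3.4) holds and some $\operatorname{Im}c_j<0$, then $f_n$ has a real zero.*

*Proof:* After reordering the $c_j$ and translating $x$, we may assume that $c_n=-ia$ with $a>0$. Suppose that $f_n$ has no zero. Then $f_n>0$ by (4.8). Put $c_{n+1}=ia$. Proposition 5.1 gives $f_{n+1}>0$ on $\mathbb R^2$. We shall contradict this at $x=0$, $y=-2r^2$, as $r\to+\infty$.

By (3.4), $G_{n+1}=G_n\oplus\mathbb Ce^{-iak}$. Also $e^{iak}\in G_n$, so the conjugate of $I[e^{iak}]$ lies in the complex span of the entries of $f_n$. Up to a nonzero constant factor, the two new entries of $f_{n+1}$ can therefore be taken as
$$\int_{\gamma}e^{S(k)\mp iak}\,dk,\qquad \gamma=\mathcal C-\bar{\mathcal C}.$$
At the chosen points $S(k)=(k^2-r^2)^2-r^4$. The cycle $\gamma$ is equivalent to the two curves $k=\pm\sqrt{r^2+i\tau}$, with $\tau$ running from $+\infty$ to $-\infty$. On both curves $S=-r^4-\tau^2$.

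Up to a nonzero constant, $f_{n+1}(0,-2r^2)$ is now the integral (4.6) at $\xi=0$ with the extra factor
$$\int_{\gamma^2}(p_2-p_1)\sin\big(a(p_2-p_1)\big)\,e^{S(p_1)+S(p_2)}\prod_{\nu=1}^2\prod_{j=1}^n(p_\nu-k_j)(p_\nu-l_j)\,dp_1\,dp_2 .$$
This factor is symmetric in the $2n$ variables $k_j,l_j$. So the type II argument of Proposition 4.2 applies to them, with $z=0$ and $\sigma$ comparable to $1/r$.

For fixed $s_j,s_j',\tau_\nu$ we have $k_j,l_j=O(1/r)$ and $p_\nu=\pm r+O(1/r)$. The double product is therefore $r^{4n}(1+o(1))$. The factor $(p_2-p_1)\sin(a(p_2-p_1))$ is $O(r^{-2})$ when $p_1,p_2$ lie on the same curve. It is $2r(\sin 2ar+o(1))$ when they lie on different curves, and the two such contributions are equal by symmetry.

The bound (4.3) and the weights $e^{-\tau_\nu^2}$ justify dominated convergence. Hence
$$f_{n+1}(0,-2r^2)=K_0\,K(r)\,\big(\sin2ar+o(1)\big),$$
with a constant $K_0\ne0$ and a function $K(r)>0$. This cannot be positive for all large $r$. $\square$

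By (4.8), $f_n(\cdot,y)$ is never identically zero, so each real zero of $f_n$ is a double pole of $U$. Together with Proposition 3.2, this proves Proposition 3.3(a).

## 6 Localization

Only the decay in Proposition 3.3(b) remains to be proved. Boundedness then follows by continuity. Along caustic sequences two saddle points merge, and we use the positivity from Sec. 5 in place of an explicit expansion.

**Proposition 6.1.** *If all $\operatorname{Im}c_j>0$, then $U(x,y)\to0$ as $x^2+y^2\to\infty$.*

*Proof:* It suffices to show that every sequence tending to infinity has a subsequence along which $U\to0$. By the reflection in Proposition 3.2 we may assume $x_m\ge0$. By Propositions 4.1(c) and 4.2, we may assume that the sequence is caustic. Then $\Lambda=O(\ln\kappa)$, $\delta\to0$ and $b=o(\kappa)$. We pass to subsequences freely.

With the contour $L$ of Proposition 4.1, define
$$H_g(\xi)=\int_Le^{bs+P(s)+\xi s}g(s)\,ds,\qquad H_j=H_{g_j},\qquad \widetilde M=4\partial_\xi^3+12\kappa\,\partial_\xi^2+b+\xi .$$
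As in (3.2), $\widetilde MH_g=H_{-g'}$. Let $\mathcal V_j$ be the space of functions $\sum_{i\le j}(\alpha_iH_i+\bar\alpha_i\bar H_i)$, $\alpha_i\in\mathbb C$. It is invariant under $\widetilde M$.

By Proposition 2.1(b), the Wronskian $W(\mathcal V_j)$ of a real basis is a nonzero constant times $e^{-2j\kappa\xi}f_j(x_m+\xi,y_m)$. So it has no real zero, and
$$U(x_m,y_m)=2\big(\ln|W(\mathcal V_n)|\big)''(0).$$

*a) Upper bound.* By (4.2) and $\Lambda=O(\ln\kappa)$,
$$|H_j^{(l)}(\xi)|\le C_{l,r}\,\kappa^{B-l/3}\qquad(|\xi|\le r), \tag{6.1}$$
where $B$ does not depend on $l$ or $r$.

*b) Lower bound.* Let $H=H_g$ with $g=e^{-c_js}$. We claim that, for some $B_1$,
$$|H(0)|+|H'(0)|\ge\kappa^{-B_1}. \tag{6.2}$$

Suppose first that $\Lambda\to\infty$. Laplace's method on the contour constructed after (4.2) shows that $|H(0)|$ is comparable to $\sigma\,|e^{\Lambda\Phi_m(\omega_m)}|$. Since $\sigma\ge1/\kappa$ and $\Lambda=O(\ln\kappa)$, the claim follows.

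Suppose instead that $\Lambda$ is bounded. Then $b\kappa^{-1/3}=\pm12\Lambda^{2/3}$ converges to some $\zeta$. Put $s=\kappa^{-1/3}\omega$. By (4.2) and dominated convergence,
$$\kappa^{1/3}H(0)\to Y(\zeta),\qquad \kappa^{2/3}H'(0)\to Y'(\zeta),\qquad Y(\zeta)=\int_{-\infty}^{\infty e^{-\pi i/4}}e^{\zeta\omega+4\omega^3}\,d\omega .$$
The function $Y$ solves $12Y''+\zeta Y=0$, and $Y(0)$ is a nonzero multiple of $1+e^{-\pi i/3}$. So $Y$ and $Y'$ have no common zero, and the claim follows again.

*c) Control of the coefficients.* Let $F=\sum_j(\alpha_jH_j+\bar\alpha_j\bar H_j)$ and $\|F\|=\max_{l<6n}|F^{(l)}(0)|$. By Proposition 2.1(a),
$$(\widetilde M-\bar c_n)\prod_{i<n}(\widetilde M-c_i)(\widetilde M-\bar c_i)\,F=\alpha_n\prod_{i\le n}(c_n-\bar c_i)\;H_{e^{-c_ns}} .$$
The product on the right is nonzero. The operator on the left has order $6n-3$, and its coefficients are polynomially bounded in $\kappa$.

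Evaluate this identity and its first derivative at $\xi=0$. By (6.2), $|\alpha_n|$ is at most a fixed power of $\kappa$ times $\|F\|$. Now subtract $\alpha_nH_n+\bar\alpha_n\bar H_n$ from $F$, estimate this term by (6.1), and repeat with $n-1$ in place of $n$. After $n$ steps we have
$$\max_j|\alpha_j|\le\kappa^{B_2}\|F\|$$
for some $B_2$. Fix an integer $d\ge6n$ with $d/3>B+B_2$. By (6.1),
$$\sup_{|\xi|\le r}|F^{(d)}(\xi)|=o(1)\,\|F\|\qquad\text{for each } r,\text{ uniformly in }F\in\mathcal V_n . \tag{6.3}$$

*d) The limit.* Give $\mathcal V_n$ the inner product $\sum_{l<d}F_1^{(l)}(0)F_2^{(l)}(0)$. Choose an orthonormal basis adapted to the flag $\mathcal V_1\subset\dots\subset\mathcal V_n$. By (6.3) and Taylor's formula, the basis converges locally uniformly in $\mathbb C$, along a subsequence, to an orthonormal family of real polynomials. These span a flag $\mathcal P_1\subset\dots\subset\mathcal P_n$ with $\dim\mathcal P_j=2j$.

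The limit spaces have two properties:

- Each $\mathcal P_j$ is invariant under $\partial_\xi^2$, because $\widetilde M/(12\kappa)\to\partial_\xi^2$.
- The nonzero polynomial $W(\mathcal P_j)$ does not change sign on $\mathbb R$, because it is a limit of real functions without zeros.

We show by induction that $\mathcal P_j$ consists of all polynomials of degree less than $2j$, starting from $\mathcal P_0=0$. Assume this for $j-1$. Then $\mathcal Q=\partial_\xi^{2j-2}\mathcal P_j$ is two-dimensional and invariant under $\partial_\xi^2$, and $W(\mathcal P_j)$ is a constant multiple of $W(\mathcal Q)$.

Let $d_1<d_2$ be the degrees that occur in $\mathcal Q$. Invariance forces $d_1\le1$, and either $d_2\le1$ or $d_2=d_1+2$. In the latter case $W(\mathcal Q)$ has the odd degree $2d_1+1$ and changes sign, which is impossible. Hence $(d_1,d_2)=(0,1)$, and the induction is complete.

So $W(\mathcal P_n)$ is a nonzero constant. The Wronskians converge locally uniformly in $\mathbb C$, and therefore $U(x_m,y_m)\to0$. $\square$

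This completes the proof of Proposition 3.3.

*Remark 6.1.* In step d) the condition equation (3.1) degenerates to the KdV condition equation with a nilpotent matrix. Its solutions are the rational ones of Adler and Moser [20]. The positivity of $f_1,\dots,f_n$ excludes all of them except the trivial one.

## Conclusions

We summarize the results in terms of the four steps of the Wronskian technique proposed in [1].

1. The operator (1.3) supplies condition equations for the KP equation that contain an arbitrary constant matrix.
2. Their general solution is given by Proposition 3.1.
3. For complexitons, the diagonal and Jordan block cases are contained in the single formula (3.3), which depends only on the eigenvalues.
4. Proposition 3.3 decides when these complexitons are nonsingular and describes their dynamics. It produces localized KP-II waves of permanent amplitude in every even order.

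We have not classified the nonsingular solutions that arise from other combinations of the three contours in Proposition 3.1. We have also not shown that different sets of eigenvalues with the same $n$ give different solutions, and the stability of these waves is left open.

## References

[1] D.-J. Zhang, Notes on solutions in Wronskian form to soliton equations: KdV-type, arXiv:nlin/0603008.

[2] N. C. Freeman and J. J. C. Nimmo, Phys. Lett. A 95 (1983) 1.

[3] V. B. Matveev, Lett. Math. Phys. 3 (1979) 213.

[4] W. X. Ma, Complexiton solutions to the Korteweg–de Vries equation, Phys. Lett. A 301 (2002) 35.

[5] W. X. Ma and Y. You, Trans. Amer. Math. Soc. 357 (2005) 1753.

[6] S. Chakravarty and Y. Kodama, Classification of the line-soliton solutions of KPII, arXiv:0710.1456.

[7] Y. Kodama and L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, arXiv:1204.6446.

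[8] S. Huang, On singular solitons of the KP equation and the Go-diagrams, arXiv:2606.04663.

[9] A. de Bouard and J.-C. Saut, Ann. Inst. H. Poincaré Anal. Non Linéaire 14 (1997) 211.

[10] J. Quastel and C. A. Rodriguez, Airy path integral representation for the Kadomtsev–Petviashvili equation, arXiv:2611.31500.

[11] A. Yu. Orlov and E. I. Schulman, Lett. Math. Phys. 12 (1986) 171.

[12] S. Kharchev, A. Marshakov, A. Mironov, A. Morozov and A. Zabrodin, Nucl. Phys. B 380 (1992) 181.

[13] A. Kasman and M. Rothstein, Bispectral Darboux transformations: the generalized Airy case, arXiv:q-alg/9606018.

[14] C. A. Tracy and H. Widom, The Pearcey process, arXiv:math/0412005.

[15] A. Nakamura, J. Math. Phys. 22 (1981) 2456.

[16] Z. Zhang, Q. Guo and Y. Stepanyants, Highly localized horseshoe ripplons and solitons in positive dispersion media, Wave Motion 128 (2024) 103326.

[17] T. Claeys, G. Glesner, G. Ruzza and S. Tarricone, Jánossy densities and Darboux transformations for the Stark and cylindrical KdV equations, arXiv:2303.09848.

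[18] M. V. Berry and N. L. Balazs, Nonspreading wave packets, Am. J. Phys. 47 (1979) 264.

[19] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[20] M. Adler and J. Moser, Comm. Math. Phys. 61 (1978) 1.
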